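\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complementary sheets]{Complementary sheets\\ and Feige's question for random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Feige constant} of a set of $n^d$ lattice points is the least Lipschitz constant of a bijection from the set onto $\{1,\dots,n\}^d$. It is unbounded in the worst case. We show that it is bounded for random sets: if the points are chosen uniformly from a grid of side $\lfloor cn\rfloor$, where $c>1$, then with probability tending to 1 the constant stays below a number that depends only on $d$ and $c$. The best earlier bound, due to Dymond, was a power of $\log n$. The proof folds the set into many sheets and deforms them, by a renormalization with walls and holes, until their irregularities cancel.
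\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Fix $d\ge2$ and write $[n]=\{1,\dots,n\}$. For a set $S\subset\ZZ^d$ of $n^d$ points, let the \emph{Feige constant} $F(S)$ be the least $M$ for which some bijection $f:S\to[n]^d$ satisfies
\[
 |f(x)-f(y)|\le M|x-y|\qquad(x,y\in S).
\]
We use the maximum norm throughout. The Euclidean norm changes $F$ by a factor of at most $\sqrt d$. Nothing is required of $f^{-1}$, so folding is allowed.

\begin{example}
For even $n$, the rectangle $[2n]\times[n/2]$ has Feige constant at most 3. Send $(x,y)$ to $(x,2y)$ if $x\le n$, and to $(2n+1-x,2y-1)$ otherwise.
\end{example}

In connection with his work on graph bandwidth, Feige asked whether $F(S)$ is bounded independently of $n$ and $S$; see \cite[Question 2.12]{MN}. Dymond, Kalu\v za and Kopeck\'a \cite{DKK} proved that it is not, building on the irregular densities of Burago and Kleiner \cite{BK1} and McMullen \cite{McM}. Counterexamples exist even inside a grid of side $cn$, for any fixed $c>1$.

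Dymond \cite{Dy} then considered a uniformly random $n^d$-element subset of such a grid. He proved that with probability tending to 1,
\[
 F(S)=O\bigl((\log n)^{t}\bigr)\qquad\text{whenever } t\ge1,\ t>3/d .
\]
This left open whether the Feige constant of a typical set tends to infinity. The following theorem settles the matter.

\begin{theorem}[Main]\label{t.main}
For $d\ge2$ and $1<c_1\le c_2<\infty$ there is a constant $M$ with the following property. If $c_1n\le N\le c_2n$ and $S$ is a uniformly random subset of $[N]^d$ with $n^d$ elements, then
\[
 \PP\{F(S)\le M\}\ge1-Mn^{-d}.
\]
\end{theorem}

Thus Feige's question has a positive answer for almost all sets of a given density. Only the value of $M$ can be improved, and the value given by the proof is enormous.

\subsection{A folding}\label{ss.fold}

For integers $N'$ and $q$ let
\[
 \TT=(\RR/N'\ZZ)^d,\qquad \Gamma=(N'/q)\ZZ^d/N'\ZZ^d,\qquad m=|\Gamma|=q^d,
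\]
and let $\pr:\TT\to\TT/\Gamma$ be the projection onto the \emph{small torus}. The \emph{sites} of $\TT$ are the centers of its unit cubes. A \emph{configuration} $\omega$ marks some sites as occupied, and $\omega(U)$ is the number of occupied sites in $U$. Under $\PP_p$, sites are occupied independently with probability $p$.

Over a small ball of $\TT/\Gamma$ lie $m$ disjoint balls of $\TT$, which we call \emph{sheets}. They carry independent configurations. We will deform the sheets slightly so that they become complementary: their superposition will be nearly uniform in every cube.

\subsection{Rare obstacles}

Here is an informal account of why this is the right thing to try. For large $n$, the set $S$ contains every fixed finite pattern, including the counterexamples of \cite{DKK}. Their density fluctuates on many nested scales, and stretching cannot even them out with a bounded Lipschitz constant.

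Such a pattern of volume $V$ has probability $e^{-cV}$. Now take the opposite fluctuations and divide them by $m-1$. A pattern with these weak fluctuations has probability about $e^{-CV/m^2}$, so for large $m$ it is far more common. Each of the other $m-1$ sheets therefore has a copy relatively nearby. A gentle deformation slides these copies over the obstacle and cancels it.

\section{Outline of the proof}

\subsection{Renormalization}

We use the method by which G\'acs \cite{Gacs} proved that two sparse random binary sequences can be delayed so as to become complementary. An obstacle in one sequence is a \emph{wall}, and a place in the other sequence that neutralizes it is a \emph{hole}. Holes are much more frequent than the walls they fit. Each wall has a \emph{rank}, which measures how hard it is to find its hole.

On each scale, isolated walls of low rank are supplied with holes and then forgotten. Three things survive to the next scale: walls of high rank, \emph{compound} walls made of nearby walls, and \emph{emerging} walls, which are regions where some kind of hole is missing. The cost paid on each scale is summable. All these ideas come from \cite{Gacs}. We apply them to $m$ fields in $d$ dimensions, where a hole has to cancel the mass of a wall on all scales at once.

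\subsection{Application to our case}

The renormalization yields the following statement. A cube in it may contain any part of its boundary.

\begin{lemma}[Main]\label{l.main}
For $0<a<1/6$ there are integers $q,L_0$ and a constant $C_*$, depending only on $d$ and $a$, with the following property. Put $L_k=L_0^{100^k}$. Let $N'$ be a multiple of $L_K$ with $L_K^2\le N'\le2L_K^{200}$, and let $3a\le\bar p\le1-3a$. With $\PP_{\bar p}$-probability at least $1-(N')^dL_K^{-600d}$, there is a map $u:\TT\to\RR^d$ with $\Lip u\le1/2$ such that $\psi=\pr\circ(\mathrm{id}+u)$ satisfies
\begin{equation}\label{e.main}
 \bigl|\omega(\psi^{-1}J)-m\bar p\rho^d\bigr|\le C_*\rho^d(\log\rho)^{-2}
\end{equation}
for every cube $J\subset\TT/\Gamma$ of side $\rho\ge L_0^2$.
\end{lemma}

The passage from such an estimate to a bijection is standard; compare \cite{BK2,McM,Dy}. It uses a lemma of Rivi\`ere and Ye, which is also stated in \cite{Dy}.

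\begin{lemma}[{\cite[Lemma 1]{RY}}]\label{l.RY}
For $1/4\le\alpha\le3/4$ there is a Lipschitz homeomorphism $\Phi$ of $[0,1]^d$ that fixes the boundary pointwise, has Jacobian $2\alpha$ almost everywhere on $\{x_d<1/2\}$ and $2(1-\alpha)$ almost everywhere on $\{x_d>1/2\}$, and satisfies $\Lip(\Phi-\mathrm{id})\le C(d)|1-2\alpha|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.main}]
Implied constants in this proof depend only on $d,c_1,c_2$, and we may assume that $n$ is large. Put $\bar p=n^d/N^d$, and choose $a$ from $c_1,c_2$ so that $3a\le\bar p\le1-3a$. Let $K$ be maximal with $L_K^2\le N$, and let $N'$ be the first multiple of $L_K$ that is at least $N$.

Applying $t\mapsto\lceil tN'/N\rceil-1/2$ in each coordinate gives a 2-Lipschitz injection $\iota$ of $[N]^d$ into the sites of $\TT$. Sample $\omega$ from $\PP_{\bar p}$ and let $S$ consist of the $x$ with $\iota(x)$ occupied. Conditioned on $|S|=n^d$, this set is uniform. The condition has probability at least $1/(N^d+1)$, since $n^d$ is the mode of $|S|$. As $L_K^{200}>N$, the conclusion of Lemma \ref{l.main} fails with conditional probability $O(N^{-d})$. Suppose that it holds.

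An interval of length $t$ contains at most $tN^{-1/2}+3$ coordinate values missed by $\iota$, and $\psi^{-1}J$ is covered by $m$ cubes of side $2\rho$. Hence \eqref{e.main} remains true, with another constant, if only the points of $\iota(S)$ are counted.

Fold each coordinate circle of $\TT/\Gamma$ in two. This is a 1-Lipschitz map onto the cube $H=[0,h]^d$, where $h=N'/(2q)$. Let $\Psi:S\to H$ be the composition of $\iota$, $\psi$ and the folding, and let $\nu$ be the image of counting measure. Every dyadic subcube of $H$ of side $\rho\ge L_0^2$ has mass
\[
 2^dm\bar p\rho^d\bigl(1+O((\log\rho)^{-2})\bigr).
\]

Bisect $H$ repeatedly, taking the coordinates in cyclic order. Stop at cubes of side between $\rho_0$ and $2\rho_0$, where $\rho_0$ is a large constant. When a box of size about $\rho$ is bisected, the fraction $\alpha$ of its mass in the first half satisfies $|1-2\alpha|=O((\log\rho)^{-2})\le1/2$. Let $\Phi_j$ act on each box of generation $j$ by a rescaled copy of the map in Lemma \ref{l.RY}, with this $\alpha$. The boxes have aspect ratio at most 2, and $\sum_i(\log(2^i\rho_0))^{-2}<\infty$. So the homeomorphism $\Phi=\Phi_0\circ\Phi_1\circ\cdots$ of $H$ has bounded Lipschitz constant.

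Multiplying Jacobians, we see that for each final cube $J$ the set $J'=(n/h)\Phi(J)$ has volume $\nu(J)$. These sets partition $[0,n]^d$ and have bounded diameter. If $\Psi(x)\in J$ and $y\in[n]^d$, give the pair $(x,y)$ the weight
\[
 \operatorname{vol}\bigl(J'\cap(y-[0,1]^d)\bigr)/\nu(J).
\]
The weights form a doubly stochastic matrix. By Hall's theorem, some bijection $f:S\to[n]^d$ uses only pairs of positive weight. It lies at bounded distance from $(n/h)\Phi\circ\Psi$, which has bounded Lipschitz constant because $n/h\le2q$. Distinct points of $S$ are at distance at least 1, so $\Lip f$ is bounded too.
\end{proof}

\subsection{The rest of the paper}

Section \ref{s.diff} motivates the definitions and is not used in the proofs. Section \ref{s.walls} describes the structure on one scale, and Section \ref{s.scale} passes to the next scale. Section \ref{s.bounds} has the probability estimates. Section \ref{s.templates} specifies the holes needed by a wall. Section \ref{s.proof} builds the deformation and proves Lemma \ref{l.main}.

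\section{Some technical difficulties and their solution}\label{s.diff}

\subsection{Compound walls}
Nearby walls have many possible relative positions. If the parts of a compound hole had to be placed rigidly, then after enough mergers walls would be more frequent than their holes. As in \cite{Gacs}, we give the parts some freedom of position, and lower the rank accordingly.

\subsection{Cell boundaries}
For the sake of independence, we judge each cell of a grid by its own contents. But bad places in adjacent cells may touch, and must then be moved together. So a wall is always matched along with a collar of good cells around it.

\subsection{Changing densities}
A region that supplies extra mass looks like a sample of a higher density. Therefore every notion will carry a density as a parameter.

\subsection{Accumulating errors}
It is too expensive to prescribe the exact number of points in a hole of volume $V$, so we allow an error of order $\sqrt V$. In a region packed with walls, these errors could add up. We prevent this by showing that the sign of each error can be prescribed.

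\section{Walls and holes}\label{s.walls}

\subsection{Notation}

Put
\[
 \beta=600d,\qquad A=20\cdot2^d(\beta+2)/d,\qquad B=(3^d+1)(\beta+2),\qquad \bar B=6^dB.
\]
The letter $C$ denotes constants that depend only on $d$ and $a$. We first take $q$ large in terms of $d,a$, and then $L_0$ large in terms of $d,a,q$.

While level $k$ is under discussion we omit its index, and mark the quantities of level $k+1$ by a star. Thus $L=L_k$ and $L^*=L^{100}$. Let
\begin{gather*}
 V=L^d,\qquad \eps=V^{-1/3},\qquad I=[\bar p-2\eps,\bar p+2\eps],\qquad \lambda=m^{-1/2}\log L,\\
 g=5d\,2^{-d}\log L,\qquad \theta=(\log L)^{-2},\qquad \Lambda=(\log L)^3 .
\end{gather*}
We have $I\subset[2a,1-2a]$, $m\ge2A$, $m\ge2(\beta+2)$ and
\begin{equation}\label{e.par}
 e^{2^dg}=L^{5d},\qquad e^{Ag}=(L^*)^{\beta+2},\qquad e^{3^{d+1}A\lambda}\le L .
\end{equation}

The \emph{cells} of level $k$ are the cubes of the standard grid of side $L$. For a union $U$ of cells, $|U|$ is its number of sites, and its \emph{deviation} at density $p$ is
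\[
 D_p(U)=\omega(U)-p|U| .
\]

\subsection{The structure on one level}

On each level we will define the following objects.
\begin{enumerate}[--]
\item For each $p\in I$, a division of cells into \emph{good} and \emph{bad} ones at density $p$. A bad cell $Q$ has a \emph{rank} $w_p(Q)>0$.
\item A finite set of \emph{templates}. A template $\tau$ has an integer \emph{share} $s(\tau)$ and a \emph{price} $c(\tau)\ge0$.
\item For each $p\in I$, a relation ``$Q$ \emph{fits} $\tau$ at density $p$''. The \emph{error} of the fit is $D_p(Q)-s(\tau)$.
\end{enumerate}
Goodness, rank and fitting depend only on the configuration inside the cell, and are invariant under translations of the grid.

\begin{condition}\label{c.level}
The following hold for every $p\in I$.
\begin{enumerate}[1.]
\item A good cell has $|D_p(Q)|\le2\sqrt{mV\log L}\le\eps V$. Every fit has error at most $3\sqrt V$ in absolute value. There are at most $\exp(V^2)$ templates.
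\item (Wall upper bound) $\EE_p[e^{Aw_p(Q)};\,Q\text{ is bad}]\le L^{-\beta}$.
\item (Hole lower bound) For each $\tau$, the $\PP_p$-probability that $Q$ fits $\tau$ with nonnegative error is at least $e^{-c(\tau)}$. The same holds for nonpositive error.
\end{enumerate}
\end{condition}

We need two elementary estimates. If $|U|\le V$, Hoeffding's lemma gives $\EE_pe^{tD_p(U)}\le e^{t^2V/8}$. Averaging over a centered Gaussian $t$ of variance $2/V$, we obtain
\begin{equation}\label{e.gauss}
 \EE_p\exp\bigl(D_p(U)^2/V\bigr)\le\sqrt2 .
\end{equation}

\begin{lemma}\label{l.tilt}
There are $\delta_0,C_0>0$, depending only on $a$, with the following property. Let $R$ be a sufficiently large set of sites, and suppose that $p$ and $p'=p+s/|R|$ lie in $[a,1-a]$. If an event $\mathcal E$ determined on $R$ has $\PP_{p'}(\mathcal E)\ge1-\delta_0$, then for either sign
\[
 \PP_p\bigl(\mathcal E,\ \sqrt{|R|}\le\pm D_{p'}(R)\le2\sqrt{|R|}\bigr)\ge\exp\bigl(-C_0(1+s^2/|R|)\bigr).
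\]
\end{lemma}

\begin{proof}
By the Berry--Esseen theorem, each of the two windows has $\PP_{p'}$-probability at least $2\delta_0$ for a suitable $\delta_0$. On either window, the logarithm of $d\PP_p/d\PP_{p'}$ on $R$ is at least $-Cs^2/|R|-C|s|/\sqrt{|R|}$.
\end{proof}

\subsection{The first level}

On level 0, put $Y=D_p(Q)^2/V$. The cell is good if $Y\le m\log L$. Otherwise it has rank
\[
 w_p(Q)=Y/m+3^{d+1}\lambda .
\]
A template is an integer $s$ with $|s|\le2V/m$. Its share is $s$ and its price is $C_0(1+s^2/V)$. A cell fits it if $|D_p(Q)-s|\le3\sqrt V$.

Part 1 of Condition \ref{c.level} is clear, and part 3 follows from Lemma \ref{l.tilt}. By \eqref{e.par} and \eqref{e.gauss}, the expectation in part 2 is at most
\[
 L\,\EE_p[e^{Y/2};\,Y>m\log L]\le\sqrt2\,L^{1-m/2}\le L^{-\beta}.
\]

\section{The scaled-up structure}\label{s.scale}

Suppose that level $k$ has been defined. We now say \emph{cell} for a cell of level $k+1$, and \emph{subcell} for a cell of level $k$.

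\subsection{Patterns}

A \emph{pattern} $\Pi$ is a nonempty set of at most $\bar B$ subcells, each labelled with a template of level $k$. Its price $c(\Pi)$ is the sum of the prices of the labels. It is \emph{light} if $c(\Pi)\le2^dg$. It \emph{occurs} at density $p$ if each of its subcells fits its label at that density.

Choose a set
\[
 T(\Pi)\subset L\cdot\{0,\dots,L^{10}-1\}^d,\qquad |T(\Pi)|=L^{9d},
\]
depending only on the shape of $\Pi$, such that the translates $\Pi+t$, $t\in T(\Pi)$, are disjoint. A greedy choice works, since each $t$ excludes at most $\bar B^2$ vectors. The union of these translates is the \emph{range} $U(\Pi)$.

A union $R$ of subcells is \emph{rich} at density $p$ if, for every light pattern $\Pi$ with $U(\Pi)\subset R$, some $\Pi+t$ with $t\in T(\Pi)$ occurs at density $p$.

\subsection{Good cells and ranks}

Let $p\in I^*$, and classify the subcells of a cell $Q$ at density $p$. Let $X=X(Q)$ be the sum of the ranks of the bad subcells, and put
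\[
 Y=Y(Q)=D_p(\text{union of the good subcells})^2/V^* .
\]
Call $Q$ \emph{crowded} if it has more than $B$ bad subcells. It is \emph{good} if
\[
 Q\text{ is not crowded},\qquad X\le g,\qquad Y\le m\log L^*,\qquad Q\text{ is rich}.
\]
Failure of the first two requirements corresponds to compound and heavy walls, and failure of the last two to emerging walls. A bad cell has rank
\begin{equation}\label{e.rank}
 w_p(Q)=(X-g)_++Y/m+3^{d+1}\lambda^*+3^dg\cdot1_{\{Q\text{ crowded}\}} .
\end{equation}

\subsection{Templates}

A template $\tau$ of level $k+1$, drawn on a cell $Q$, has three ingredients.
\begin{enumerate}[(a)]
\item Some \emph{fixed} subcells, each labelled with a template of level $k$.
\item At most $B$ patterns $\Pi_i$. Their ranges lie in $Q$ and are disjoint from each other and from the fixed subcells.
\item An integer $s_0$ with $|s_0|\le\eps|R|$. Here the \emph{rest} $R$ is the part of $Q$ outside the fixed subcells and the ranges. If there is at least one pattern, we require $|R|\ge V^*/2$.
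\end{enumerate}
With the convention $0/0=0$, and with sums over the labels $\tau'$ of the fixed subcells, put
\begin{align}
 s(\tau)&=s_0+\sum s(\tau'),\notag\\
 c(\tau)&=C_0(1+s_0^2/|R|)+\sum c(\tau')+\sum_i\bigl((c(\Pi_i)-2^dg)_++2\bigr).\label{e.price}
\end{align}
For $p\in I^*$, the density $p'=p+s_0/|R|$ lies in $I$. We say that $Q$ \emph{fits} $\tau$ at density $p$ if the following hold.
\begin{enumerate}[(F1)]
\item Each fixed subcell fits its label at density $p$.
\item For each $i$ there is $t\in T(\Pi_i)$ such that, at density $p$, the pattern $\Pi_i+t$ occurs and all other subcells of $U(\Pi_i)$ are good.
\item At density $p'$, all subcells of $R$ are good and $R$ is rich.
\item $|D_p(Q)-s(\tau)|\le3\sqrt{V^*}$.
\end{enumerate}

\section{Probability bounds}\label{s.bounds}

We assume Condition \ref{c.level} on level $k$ and prove it on level $k+1$. By induction, it then holds on all levels. Put
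\[
 \mu=(V^*/V)L^{-\beta}\le(L^*)^{-5d}.
\]
This bounds the probability that a cell has any bad subcell.

Part 1 is immediate. A good cell has $|D_p(Q)|\le\sqrt{V^*Y}+BV$, and the bound on errors is (F4). A cell contains at most $\exp(2\bar BV^2)$ patterns. Hence the number of templates is at most
\[
 (1+e^{V^2})^{V^*/V}\,(1+e^{2\bar BV^2})^B\,(2V^*+1)\le\exp((V^*)^2).
\]

\subsection{Missing holes}

\begin{lemma}\label{l.rich}
For $p\in I$, a union of subcells of one cell fails to be rich at density $p$ with $\PP_p$-probability at most $\exp(-L^{3d})$.
\end{lemma}

\begin{proof}
A light pattern occurs with probability at least $e^{-2^dg}=L^{-5d}$. Its $L^{9d}$ translates are independent, so they all fail with probability at most $\exp(-L^{4d})$. Sum over the at most $\exp(2\bar BL^{2d})$ patterns.
\end{proof}

\subsection{The wall upper bound}

\begin{lemma}
Part 2 of Condition \ref{c.level} holds on level $k+1$.
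\end{lemma}

\begin{proof}
Split according to the set of bad subcells. For a given such set, drop the requirement that the other subcells be good, and apply \eqref{e.gauss} to their union. Independence gives
\[
 \EE_p[e^{AX+Y};\text{ exactly $j$ subcells are bad}]\le\sqrt2\,\mu^j .
\]
Consequently $\EE_pe^{AX+Y}\le2$, and the crowded cells contribute at most $\mu^B$ to this expectation.

By \eqref{e.par}, the term $3^{d+1}\lambda^*$ in \eqref{e.rank} multiplies $e^{Aw}$ by at most $L^*$. Classify bad cells by the first requirement they violate. The contributions to $\EE_p[e^{Aw};\text{bad}]$ are bounded as follows:
\[
\begin{array}{ll}
 \text{crowded:}& L^*e^{3^dAg}\mu^B,\\[2pt]
 X>g:& 2L^*e^{-Ag},\\[2pt]
 Y>m\log L^*:& L^*\,\EE_p[e^{Y/2};\,Y>m\log L^*]\le2(L^*)^{1-m/2},\\[2pt]
 \text{not rich:}& (L^*)^{1+A}\exp(-L^{3d}).
\end{array}
\]
By \eqref{e.par} and the choice of $B$ and $m$, each is at most $2(L^*)^{-\beta-1}$.
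\end{proof}

\subsection{The hole lower bound}

\begin{lemma}
Part 3 of Condition \ref{c.level} holds on level $k+1$.
\end{lemma}

\begin{proof}
We treat nonnegative errors; the other sign is symmetric. The ranges, the fixed subcells and the rest are disjoint, so we may multiply the probabilities found for them.

\emph{A range.} Let $\Pi$ be one of the patterns, let $\kappa\ge e^{-c(\Pi)}$ be the probability that it occurs, and let $T=L^{9d}$. Suppose first that $T\kappa\le1$. Some translate occurs with probability at least $T\kappa/2$. The probability that some translate occurs while a subcell of the range outside it is bad is at most $T\kappa\mu$. If instead $T\kappa>1$, some translate occurs with probability at least $1/2$, and the range has a bad subcell with probability at most $\mu$. In both cases (F2) holds for $\Pi$ with probability at least
\[
 \tfrac14\min(1,T\kappa)\ge\exp\bigl(-(c(\Pi)-2^dg)_+-2\bigr).
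\]

\emph{The fixed subcells.} Reveal them one by one, keeping track of the sum of their errors. If the current sum is below $3\sqrt V$, ask the next subcell to fit with nonnegative error. Otherwise ask it to fit with nonpositive error. All requests are met with probability at least $\exp(-\sum c(\tau'))$, and then the sum stays in $[0,6\sqrt V]$.

\emph{The rest.} Suppose $R\ne\emptyset$. Under $\PP_{p'}$, (F3) fails with probability at most $\mu+\exp(-L^{3d})\le\delta_0$. By Lemma \ref{l.tilt}, with $\PP_p$-probability at least $\exp(-C_0(1+s_0^2/|R|))$ both (F3) holds and
\[
 \sqrt{|R|}\le D_p(R)-s_0\le2\sqrt{|R|}.
\]

The product of these bounds is at least $e^{-c(\tau)}$. It remains to check the total error. The ranges have volume at most $B\bar BL^{10d}\le\sqrt{V^*}/2$, which also bounds their deviation. If any range is present then $|R|\ge V^*/2$, so the error of the rest outweighs that deviation. Hence the total error lies between $0$ and $\frac52\sqrt{V^*}+6\sqrt V\le3\sqrt{V^*}$.
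\end{proof}

\section{The templates of a wall}\label{s.templates}

From here on the argument is deterministic. Each cell will have its own density in $I$, and goodness, rank, fitting and the deviation $D$ refer to that density.

A \emph{wall} of level $k$ is a finite set $G$ of bad cells such that every other cell touching a cell of $G$, even at a corner, is good. These good cells form the \emph{collar}. The wall and its collar form the \emph{zone} $Z$, which has at most $3^d$ cells for each cell of $G$. We identify a set of cells with its union when convenient.

\begin{lemma}\label{l.cluster}
Let $r_0\in\{L^{13},L^{16}\}$. Consider a finite metric space in which every subset of diameter at most $L^{20}$ has at most $b=m2^dB$ points. It can be split into \emph{clusters}, each with a \emph{radius} $r\in[r_0,Lr_0]$ that is at least its diameter, so that clusters of radii $r,r'$ are at distance at least $\Lambda\max(r,r')$.
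\end{lemma}

\begin{proof}
Start with singletons of radius $r_0$. While two clusters are too close, unite them and give the union the radius $2\Lambda\max(r,r')$. A cluster of $j$ points has radius at most $(2\Lambda)^{j-1}r_0$. Since $L_0$ is large, $(2\Lambda)^{2b}\le L$. The first cluster to have more than $b$ points would have at most $2b$ points, and hence diameter at most $Lr_0$. This is impossible.
\end{proof}

\begin{lemma}\label{l.templates}
Let $G$ be a wall of level $k$ with zone $Z$. For each $Q\in Z$, let $s_Q$ be obtained by rounding $-D(Q)/(m-1)$ up or down to an integer. The construction below gives templates $\tau_Q$ with shares $s_Q$ such that
\begin{equation}\label{e.budget}
 \sum_{Q\in Z}\bigl(c(\tau_Q)+\lambda\bigr)\le\sum_{Q\in G}w(Q).
\end{equation}
\end{lemma}

\begin{proof}
On level 0 take $\tau_Q=s_Q$. Its price is at most $C(1+Y/m^2)$. This is at most $\lambda$ in the collar, and at most $\lambda+Y/m$ in $G$, which gives \eqref{e.budget}.

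Now let $G$ be a wall of level $k+1$. Subcells inherit the density of their cell.

\emph{1. Smaller walls.} Apply Lemma \ref{l.cluster}, with $r_0=L^{16}$, to the centers of the bad subcells in the uncrowded cells of $Z$. A cluster of radius $r$ is
\begin{enumerate}[--]
\item \emph{frozen} if it comes within $\Lambda r$ of a crowded cell of $Z$;
\item \emph{mobile} if it is not frozen but comes within $\Lambda r$ of $G$;
\item \emph{loose} otherwise.
\end{enumerate}
Let $G_0$ consist of the frozen clusters and the bad subcells of the crowded cells. Crowded cells belong to $G$, so the definitions give the following.
\begin{enumerate}[(S1)]
\item $G_0$ and all mobile clusters lie within $L^{18}$ of $G$.
\item A mobile cluster of radius $r$ is at distance at least $\Lambda r/2$ from $G_0$ and from every other cluster.
\item Loose clusters lie in the collar, at distance at least $\Lambda L^{16}/2$ from $G$ and from $G_0$.
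\end{enumerate}
Moreover, $G_0$ and the mobile clusters are walls of level $k$, with disjoint zones contained in $Z$. Let $Z_0$ be the zone of $G_0$.

\emph{2. The templates.} The fixed subcells of $\tau_Q$ are the subcells of $Q$ that belong to $Z_0$. Let $n_Q$ be their number, and let $Q^\circ$ be the remaining part of $Q$. The numbers $-D(Q')/(m-1)$, where $Q'$ runs over the fixed subcells and $Q^\circ$, add up to $-D(Q)/(m-1)$. Round each up or down so that the sum becomes $s_Q$. The rounded value for $Q^\circ$ is $s_0$. Apply the inductive hypothesis to $G_0$, with the other rounded values as shares. This labels the fixed subcells.

Apply the inductive hypothesis also to each mobile cluster, with any rounding. The cluster meets at most $2^d$ cells, all uncrowded, so its labelled zone is a pattern $\Pi$. If the cluster has radius $r$, then $U(\Pi)$ has diameter at most $2r$. Choose a cell $Q$ met by the cluster, and a vector $v\in L\ZZ^d$ with $|v|\le3r$ and $U(\Pi+v)\subset Q$. Make $\Pi+v$ one of the patterns of $\tau_Q$. A cell receives at most $B$ patterns. By (S2), their ranges are disjoint and avoid $Z_0$.

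We check requirement (c). If $Q$ is crowded, it has no patterns, and $R=Q^\circ$ consists of good subcells. So $|D(Q^\circ)|\le\eps|R|$, and $|s_0|\le\eps|R|$ follows. If $Q$ is not crowded, all but boundedly many of its fixed subcells touch its boundary. So $|R|\ge V^*/2$. Since $|D(Q^\circ)|\le\eps V^*+BV$, again $|s_0|\le\eps|R|$.

\emph{3. The price of the rest.} Put $z^2=4m\log L$, so that good subcells have $|D|\le z\sqrt V$. We claim that
\begin{equation}\label{e.rest}
 D(Q^\circ)^2/|R|\le6\bigl(Y(Q)+n_Qz^2+1\bigr).
\end{equation}
If $|R|\ge V^*/2$, this follows from
\[
 |D(Q^\circ)|\le\sqrt{V^*Y(Q)}+n_Qz\sqrt V+BV
\]
and $n_Q\le V^*/V$. Otherwise $Q$ is crowded and $R=Q^\circ$ consists of at most $n_Q$ good subcells. The left side is then at most $n_Qz^2$.

By \eqref{e.rest}, the first term of \eqref{e.price} is at most
\[
 C\bigl(1+Y(Q)/m^2+n_Q(\log L)/m\bigr).
\]
Add to this the at most $B$ terms equal to 2 in \eqref{e.price}. As $m$ and $L_0$ are large, the result is at most $2\lambda^*+n_Q\lambda$ in the collar, and at most $2\lambda^*+n_Q\lambda+Y(Q)/m$ in $G$.

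\emph{4. The total price.} The terms $n_Q\lambda$ are absorbed by \eqref{e.budget} for $G_0$. Write $w(G')$ for the total rank of a set $G'$ of bad subcells. We obtain
\[
 \sum_{Q\in Z}(c(\tau_Q)+\lambda^*)\le\sum_{Q\in G}\Bigl(3^{d+1}\lambda^*+\frac{Y(Q)}m\Bigr)+w(G_0)+\sum_{G'\text{ mobile}}(w(G')-2^dg)_+ .
\]
A mobile cluster meets at most $2^d$ cells, so
\[
 (w(G')-2^dg)_+\le\sum_Q(w(G'\cap Q)-g)_+ .
\]
The function $x\mapsto(x-g)_+$ is superadditive on $[0,\infty)$. Hence a cell $Q$ that does not meet $G_0$ contributes at most $(X(Q)-g)_+$ to the last two terms of the total. A cell that meets $G_0$ contributes at most $X(Q)\le(X(Q)-g)_++g$, and such a cell is crowded or touches a crowded cell. Finally, $X(Q)\le g$ in the collar. So the last two terms add up to at most
\[
 \sum_{Q\in G}\bigl((X(Q)-g)_++3^dg\cdot1_{\{Q\text{ crowded}\}}\bigr).
\]
Comparison with \eqref{e.rank} completes the induction.
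\end{proof}

\section{Proof of Lemma \ref{l.main}}\label{s.proof}

\subsection{Arrangements}

An \emph{arrangement} of level $k$ consists of a density in $I$ for each cell of level $k$ in $\TT$, a map $u:\TT\to\RR^d$ with $\Lip u\le\theta$, and a family of \emph{matches}. We write $\varphi=\mathrm{id}+u$ and $\psi=\pr\circ\varphi$. The map $\varphi$ is a bi-Lipschitz homeomorphism, so $\psi$ is $m$-to-one.

A match is a wall with zone $Z$, templates $\tau_Q$ constructed from it as in Lemma \ref{l.templates}, and vectors $v_\gamma\in L\ZZ^d$ for $\gamma\in\Gamma$, with $v_0=0$. The sets $Z+v_\gamma$ are its \emph{anchors}, and those with $\gamma\ne0$ are its \emph{holes}. We require the following.
\begin{enumerate}[({A}1)]
\item For $\gamma\neq0$ and $Q\in Z$, the cell $Q+v_\gamma$ fits $\tau_Q$.
\item The map $u$ is constant on each anchor, and $\varphi(x+v_\gamma)=\varphi(x)+\gamma$ for $x\in Z$.
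\item The anchors of all matches are pairwise disjoint, and every cell outside them is good.
\end{enumerate}

\begin{lemma}[Descent]\label{l.descent}
Let $k<K$. If there is an arrangement of level $k+1$ with map $u^*$, then there is one of level $k$ whose map satisfies $|u-u^*|\le L^{18}$.
\end{lemma}

\begin{proof}
We choose the new anchors, assign a constant vector to each, and finally extend these vectors to a map $u$. Subcells inherit the density of their cell, except that the rest of each cell in a hole receives the density $p'$ of (F3).

\emph{1. Inherited matches.} Consider a match of level $k+1$, with wall $G$. By (F1), the wall $G_0$ from its construction, together with the fixed subcells of its holes, forms a match of level $k$. These \emph{fixed anchors} keep their values of $u^*$.

Next take a mobile cluster of radius $r$, with zone $Z'$ and pattern $\Pi+v$. By (F2), in the hole with index $\gamma$ the pattern occurs on $Z'+v_\gamma+v+t_\gamma$ for some $t_\gamma\in T(\Pi)$. Assign to this set the value of $u^*$ on that hole, minus $v+t_\gamma$. Let $Z'$ keep its value of $u^*$. This gives a match of level $k$, and no value has changed by more than $4r$.

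Call a bad subcell \emph{free} if it lies outside the anchors chosen so far. By (F2) and (F3), the old holes contain no free subcells. So a free subcell lies in a good cell: either outside all old anchors, or in a loose cluster in the collar of an old wall.

We record how far free subcells are from the inherited matches. Let $x$ lie within $L^{19}$ of an old wall $G$. The ball of radius $L^*/2$ around $x$ lies in the zone of $G$. By (A2), this ball and its $m-1$ copies in the holes are mapped isometrically by $\psi^*$ onto one ball of $\TT/\Gamma$, and they make up its entire preimage. In view of (S1) and (A3), the separations (S2) and (S3) therefore hold also for the $\psi^*$-images, with all free subcells in the role of loose ones, and across different matches.

\emph{2. New matches.} Apply Lemma \ref{l.cluster}, with $r_0=L^{13}$, to the $\psi^*$-images of the centers of the free subcells, counted with multiplicity. Its hypothesis holds because a set of diameter $L^{20}$ has $m$ lifts, each meeting at most $2^d$ cells, and a good cell has at most $B$ bad subcells.

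Take a cluster of radius $r$, and let $y\in\TT$ project to one of its points. Enumerate $\Gamma=\{\gamma_1,\dots,\gamma_m\}$ and define $x_j$ by $\varphi^*(x_j)=y+\gamma_j$. The subcells of the cluster fall into sets $G_j$ near the points $x_j$. By the separations just recorded, each nonempty $G_j$ is a wall, and its zone $Z_j$ lies within $2r$ of $x_j$. Give $Z_j$ the templates of Lemma \ref{l.templates}. Since $G_j$ meets at most $2^d$ cells, all good, \eqref{e.budget} shows that this is a light pattern.

Let $\one=(1,\dots,1)$. Choose $\sigma\in[10r,(10+7dm^2)r]$ so that for all $i\ne j$ the ball
\[
 J_{ij}\text{ of radius $3r$ around }x_i+(j-i)\sigma\one
\]
lies within one cell. This is possible because each pair $i,j$ and each coordinate excludes a set of values of $\sigma$ of measure at most $6r$.

We have $r\le L^{14}$. By step 1, the ball $J_{ij}$ misses the old walls, and it misses all fixed subcells and ranges in the old holes. Thus it lies in a good cell, or in the rest of a cell of an old hole. In both cases it lies in a rich set of constant density.

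For nonempty $G_j$ and $i\ne j$, write
\[
 x_i-x_j+(j-i)\sigma\one=v_{ij}+e_{ij},\qquad v_{ij}\in L\ZZ^d,\quad|e_{ij}|\le L .
\]
The range of the pattern on $Z_j+v_{ij}$ lies in $J_{ij}$. By richness, the pattern occurs on $Z_j+v_{ij}+t_{ij}$ for some $t_{ij}$ with $|t_{ij}|\le L^{11}$. Put $a_j=u^*(x_j)+j\sigma\one$ for every $j$, and assign the vector
\[
 a_j\ \text{ to }Z_j,\qquad a_i+e_{ij}-t_{ij}\ \text{ to }Z_j+v_{ij}+t_{ij}.
\]
For $x\in Z_j$ we have, in $\TT$,
\[
 (x+v_{ij}+t_{ij})+(a_i+e_{ij}-t_{ij})=(x+a_j)+\gamma_i-\gamma_j .
\]
So these $m$ sets form a match. Every bad subcell now lies in an anchor.

\emph{3. The map.} Call the treatment of one mobile cluster in step 1, or of one cluster in step 2, a \emph{move} of radius $r$. Its \emph{center} is the image in $\TT/\Gamma$ of a point of the cluster. There is $C_1=C_1(d,m)$ such that the $\psi^*$-images of the anchors of a move lie within $C_1r$ of its center, and their vectors differ from $u^*$ by at most $C_1r$. Regard the fixed anchors as having radius 0.

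We show that the anchors are disjoint and that the assigned vectors define a $\theta$-Lipschitz function on their union. Take points $x,x'$ in distinct anchors.
\begin{enumerate}[--]
\item If both anchors are fixed, they are disjoint by the old (A3), and their vectors are values of $u^*$.
\item Suppose that both come from one move of step 2 and lie near the same $x_i$. They lie in balls of radius $3r$ whose centers are at least $10r$ apart, so $|x-x'|\ge4r$. Their vectors are within $2L^{11}$ of $a_i$, and $4L^{11}\le4\theta r$.
\item In all other cases $|x-x'|\ge\Lambda r/8$, where $r$ is the larger of the two radii. For different moves, or a move and a fixed anchor, this follows from step 1 and Lemma \ref{l.cluster}. For different sheets of one move it follows from $N'/q\ge10L^*$. The vectors then differ by at most
\[
 \theta^*|x-x'|+2C_1r\le(\theta^*+16C_1/\Lambda)|x-x'|\le\theta|x-x'| .
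\]
\end{enumerate}
Extend each coordinate of this function to a $\theta$-Lipschitz function on $\TT$, by McShane's formula. Then truncate it between the corresponding coordinate of $u^*$ minus $L^{18}$ and that coordinate plus $L^{18}$. Truncation preserves the Lipschitz bound. It does not alter the values on the anchors, since $C_1L^{17}\le L^{18}$. The result is the required $u$.
\end{proof}

\subsection{Counting the points in a cube}

\begin{proof}[Proof of Lemma \ref{l.main}]
By the wall upper bound, with probability at least $1-(N')^dL_K^{-\beta}$ all cells of level $K$ are good at density $\bar p$. Then $u_K=0$, with no matches, is an arrangement. Lemma \ref{l.descent} gives arrangements of all lower levels, with maps $u_k$, $\varphi_k$, $\psi_k$, and
\[
 |u_0-u_k|\le\sum_{j<k}L_j^{18}\le L_k .
\]
We show that $u=u_0$ has the required property. Implied constants may now depend on $d,a,q$.

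Let $J$ be a cube of side $\rho\ge L_0^2$, and take the largest $k\le K$ with $L_k^2\le\rho$. Then $\rho\le2L_k^{200}$. Let $E$ be the union of the cells of level $k$ whose centers are sent into $J$ by $\psi_k$. The sets $E$, $\psi_k^{-1}J$ and $\psi_0^{-1}J$ can differ only at points that $\psi_k$ sends within $3L_k$ of the boundary of $J$. Both the volume of this region and its number of sites are $O(L_k\rho^{d-1})$. Also, $\varphi_k$ has Jacobian $1+O(\theta_k)$. Therefore
\[
 \omega(\psi_0^{-1}J)=\omega(E)+O(\rho^d/L_k),\qquad |E|=m\rho^d\bigl(1+O(\theta_k)\bigr).
\]

By (A2) and (A3), the set $E$ is made of good cells and of complete $m$-tuples $\{Q+v_\gamma:\gamma\in\Gamma\}$ from matches. A good cell has deviation at most $\eps_kV_k$ in absolute value. By (A1), the total deviation of a tuple is
\[
 D(Q)+(m-1)s(\tau_Q)+O(\sqrt{V_k})=O(\sqrt{V_k}),
\]
because $s(\tau_Q)$ is a rounding of $-D(Q)/(m-1)$. All densities are within $2\eps_k$ of $\bar p$. Hence $\omega(E)=\bar p|E|+O(\eps_k|E|)$, and
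\[
 \omega(\psi_0^{-1}J)=m\bar p\rho^d+O(\theta_k\rho^d).
\]
Since $\theta_k=(\log L_k)^{-2}=O((\log\rho)^{-2})$, this is \eqref{e.main}.
\end{proof}

\section{Related problems}

After \cite{Gacs}, Basu and Sly \cite{BS} gave a block renormalization for Lipschitz embeddings and rough isometries of random sequences. Basu, Sidoravicius and Sly \cite{BSS} extended the embedding theorem to random fields. Our use of cells, with many candidate positions for the partner of a bad cell, follows their approach. Those theorems match one random object with another. Here the target is the regular grid, and the independent partners are created by folding.

The main part of the rank recursion \eqref{e.rank}, which adds the ranks and subtracts $g$, has the form of the model of Derrida and Retaux \cite{DR}. Two-sided distortion of matchings between random point sets is studied by Benjamini, Braverman, Tzalik and Zakharov \cite{BBTZ}.

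\section{Conclusions}

Our constants depend on the density $n^d/N^d$ staying away from 0 and 1. We used this in Lemma \ref{l.tilt}, and on level 0, where a sheet must be able to supply either a surplus or a deficit. Dymond's polylogarithmic bound also covers $N/n\to\infty$, and $N/n\to1$ sufficiently slowly. We have not proved a bounded Feige constant in those regimes.

It is also natural to ask whether a Bernoulli subset of the whole of $\ZZ^d$ almost surely has a Lipschitz bijection onto $\ZZ^d$. This does not follow from Theorem \ref{t.main} by compactness, since the sheets that cancel one another move apart as $n$ grows.

\end{document}
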